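\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[A short proof of a genus bound for the cop number]
{A short proof of the Bowler--Erde--Lehner--Pitz bound on the cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler, Erde, Lehner and Pitz proved that a connected graph of genus $g$ has cop
number at most $\frac{4g}{3}+\frac{10}{3}$. We give a short proof of this bound.
The cops repeat a single step with two cases, in each of which four more cops
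lower the genus by at least three.
\end{abstract}

\maketitle

\section{Introduction}

In the game of \emph{cops and robbers}, which goes back to Quilliot \cite{Q78}
and to Nowakowski and Winkler \cite{NW83}, some cops and then one robber are
placed on the vertices of a finite connected graph $G$. The two sides move in
turn, beginning with the cops, and in a move each piece of that side may travel
along one edge or stay where it is. The robber is caught when he shares a vertex
with a cop. The least number of cops who can force this is the \emph{cop number}
$c(G)$.

Write $c(g)$ for the largest cop number of a connected graph of orientable genus
$g$; see \cite{BM} for a survey. The study of this function began with the planar
case.

\begin{theorem}[Aigner and Fromme \cite{AF84}]\label{t:planar}
Three cops can catch the robber on any connected planar graph.
\end{theorem}

Quilliot \cite{Q85} extended this to $c(g)\leq 2g+3$. Schr\"oder \cite{S01}
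obtained $c(g)\leq\lfloor 3g/2\rfloor+3$ and conjectured that $g+3$ cops always
suffice. Our subject is the following improvement of his bound.

\begin{theorem}[Bowler, Erde, Lehner and Pitz \cite{BELP}]\label{t:main}
For all integers $g\geq 0$,
\[
c(g)\leq\frac{4g}{3}+\frac{10}{3}.
\]
\end{theorem}

Erde and Lehner \cite{EL} have announced a better asymptotic estimate, but
Theorem~\ref{t:main} is still quoted as the best general bound, for instance in
\cite{LS}. Its proof in \cite{BELP} passes to an auxiliary game on a surface, then
to a combinatorial game, and then to a restricted form of that game. The last is
analysed by means of a potential function and a strategy with twelve
configurations. The constant $\frac{10}{3}$ requires a further endgame analysis,
which uses Lehner's theorem that $c(1)=3$ \cite{L21}.

We give a direct strategy which maintains one kind of configuration. It needs no
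auxiliary game, and it assumes only Theorem~\ref{t:planar} and elementary facts
about surfaces.

Several ingredients come from earlier work. As in \cite{BELP}, we cut the surface
along shortest paths and describe its boundary by cyclic words in the names of the
cops. Our use of private letters corresponds to \cite[Lemmas 4.7 and 4.8]{BELP},
and our chains are a variant of the nesting paths of \cite[Definition 5.3]{BELP}.
The idea that two cops can guard two crossing cycles, each relying on the other,
is due to Schr\"oder \cite[Proposition 3.2]{S01}. It is used once in
\cite[Lemma 6.2]{BELP}, as an opening which improves the additive constant.

The simplification comes from making Schr\"oder's idea part of the repeated step.
We show that it can be carried out at any prescribed corner of the boundary, with
one temporary helper (Lemma~\ref{l:handle}). The cops then never need to join two
boundary circles, and the strategy reduces to the two cases in
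Section~\ref{s:bound}.

\section{Topological background}\label{s:top}

Surfaces are compact, connected and oriented, and all drawings are piecewise
linear; see \cite{MT}. A surface of genus $h$ with $n$ boundary circles has Euler
characteristic $\chi=2-2h-n$. To \emph{cut along} an arc or a graph is to delete a
thin open regular neighbourhood of it. We need two kinds of cut.

\begin{lemma}\label{l:arc}
Let $T$ be a surface of genus $h$. Let $\gamma$ be an arc meeting $\partial T$
exactly in its two ends, which divide one boundary circle into arcs $X$ and $Y$.
Cutting along $\gamma$ replaces this circle by two, formed by $X$ and one bank of
$\gamma$, and by $Y$ and the other bank. The result is either a surface of genus
$h-1$, or two surfaces of genus at most $h$, each containing one of the new
circles.
\end{lemma}

\begin{proof}
The description of the circles follows from orientability. Every component of the
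result contains a bank of $\gamma$. Both $\chi$ and the number of circles increase
by one, so the genus is $h-1$ if there is one component, and the genera sum to $h$
if there are two.
\end{proof}

For the second kind, let $H$ be a connected graph drawn in the interior of $T$,
with a spanning tree rooted at $v$. Let $\alpha$ be an arc from a point
$p\in\partial T$ to $v$ which otherwise avoids $H\cup\partial T$. Thicken the tree
to a thin closed disc $D$. An edge of $H$ outside the tree is a \emph{chord}. Each
chord crosses $\partial D$ twice, and two chords \emph{interlace} if their
crossings alternate around $\partial D$. If no two chords interlace then $H$ is
planar, because we can place $D$ in a sphere and complete the chords disjointly in
the complementary disc.

A chord has two \emph{spokes}. Each follows the tree from $v$ to one end of the
chord and continues along the chord as far as $\partial D$. Let $e$ and $f$ be
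interlacing chords, with spokes $E_1,E_2$ and $F_1,F_2$, named so that
$\alpha,E_1,F_1,E_2,F_2$ meet $\partial D$ in this cyclic order
(Figure~\ref{f:spokes}). The set $F_1\cup F_2$ is an arc across $D$, possibly with
a path to $v$ attached. Hence $D\setminus(F_1\cup F_2)$ has two components
$D_1,D_2$, where $D_i$ contains the outer end of $E_i$. Once $E_i$ has left
$F_1\cup F_2$ it does not return, so
\begin{equation}\label{e:half}
E_i\setminus(F_1\cup F_2)\subseteq D_i.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1,every node/.style={font=\small}]
\draw[fill=black!6] (0,0) circle (2);
\coordinate (v) at (0,-1.4);
\coordinate (y) at (0,-.6);
\coordinate (w) at (0,.5);
\draw[dashed] (0,-2.6)--(v);
\draw[thick] (v)--(w) (180:2)--(y)--(0:2) (120:2)--(w)--(60:2);
\fill (v) circle (1.6pt) (y) circle (1.6pt) (w) circle (1.6pt);
\node at (.2,-1.55) {$v$};   \node at (.22,-2.35) {$\alpha$};
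\node at (180:2.35) {$E_1$}; \node at (120:2.3) {$F_1$};
\node at (60:2.3) {$E_2$};   \node at (0:2.35) {$F_2$};
\foreach \x/\y in {-.2/-1,.2/0,-1.2/-.02,-1.2/-.48,.72/1,.38/1.36}
  \node at (\x,\y) {$a$};
\foreach \x/\y in {.2/-1,-.2/0,1.2/0,1.2/-.5,-.72/1,-.38/1.36}
  \node at (\x,\y) {$b$};
\end{tikzpicture}
\caption{Four spokes in the disc $D$. The letter $a$ marks the first and third
pieces in Lemma~\ref{l:torus}, and $b$ marks the other two.}
\label{f:spokes}
\end{figure}

\begin{lemma}\label{l:torus}
Cutting $T$ along the union of $\alpha$, $e$, $f$ and the four spokes gives a
surface whose genus is smaller by one. In its boundary, $p$ is replaced by an arc
made of four consecutive pieces, which run
\begin{enumerate}
\item along $\alpha$, out along $E_1$, along $e$, and back along $E_2$;
\item out along $F_2$, along $f$, and back along $F_1$;
\item out along $E_2$, along $e$, and back along $E_1$;
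\item out along $F_1$, along $f$, and back along $F_2$ and $\alpha$.
\end{enumerate}
Consecutive pieces meet beside the last common vertex of the two spokes concerned.
Where the first or third piece runs along $E_i$, it lies in $D_i$.
\end{lemma}

\begin{proof}
Inside $D$, the new boundary follows the tree between consecutive members of the
cyclic order $\alpha,E_1,F_1,E_2,F_2$. By orientability, a bank of a chord which
leaves $D$ just before one of its spokes returns just after the other. Tracing the
boundary with these two rules gives the list, and uses up all of the new boundary.
So the deleted neighbourhood is attached to the rest of $T$ along a single arc.
The rest is therefore connected and has as many boundary circles as $T$. The
neighbourhood has Euler characteristic $-1$, so deleting it raises $\chi$ by two
and lowers the genus by one.

Finally, a stretch of the first or third piece along $E_i$ stays in
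$D\setminus(F_1\cup F_2)$ and reaches $\partial D$ beside the outer end of $E_i$,
so it lies in $D_i$.
\end{proof}

\section{Relating cops and robbers to cyclic words}

\subsection{Shadows and positions}
Fix a connected graph $G$. A \emph{shadow} on $U\subseteq V(G)$ is a map
$\sigma\colon U\to V(G)$ which sends adjacent vertices to equal or adjacent
vertices. A cop \emph{follows} $\sigma$ if she stands on $\sigma(r)$ whenever the
robber is about to move from $r\in U$. Once she has achieved this, she can keep it
up for as long as he stays in $U$. In particular, he is caught if he visits a
fixed point of $\sigma$. The next lemma is the path-guarding argument of
\cite{AF84}.

\begin{lemma}\label{l:shadow}
Let $w_0\dots w_\ell$ be a walk in $G$, and let $s\colon U\to\{0,\dots,\ell\}$
satisfy $|s(u)-s(u')|\leq1$ for adjacent $u,u'\in U$. If the robber stays in $U$,
then after finitely many moves a single cop can follow the shadow
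$u\mapsto w_{s(u)}$.
\end{lemma}

\begin{proof}
The cop first goes to $w_0$. When she is at $w_i$ and the robber is at $r$ with
$s(r)\geq i+2$, she advances to $w_{i+1}$. Thus $i\leq s(r)$ before each of her
moves. After at most $\ell$ advances we have $s(r)\in\{i,i+1\}$, and she moves to
$w_{s(r)}$.
\end{proof}

An \emph{exit} of a set $R\subseteq V(G)$ is an edge $uu'$ with $u\in R$ and
$u'\notin R$. A cop \emph{guards} this exit if she follows a shadow $\sigma$ on
$R$ for which $\sigma(u)$ is equal or adjacent to $u'$. She then catches the
robber if he uses it.

\begin{defn}
A \emph{position} consists of the following, with the robber about to move.
\begin{itemize}
\item A set $R\subseteq V(G)$ which contains the robber, with $G[R]$ connected.
\item A surface $T$, each of whose boundary circles is divided by one or more
\emph{corners} into \emph{sides}. Each side is labelled with a cop, and no cop
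labels more than two sides.
\item A drawing without crossings of $G[R]$ and the exits of $R$ in $T$. Each exit
is drawn as an arc from its end in $R$ to an inner point of a side, and is guarded
by the cop labelling that side. The drawing does not otherwise meet $\partial T$.
\end{itemize}
The \emph{genus} of the position is the genus of $T$. A cop is \emph{busy} if she
labels a side and \emph{free} otherwise.
\end{defn}

Reading the labels around the boundary circles gives a list of cyclic
\emph{words}, whose letters are the busy cops. A letter is \emph{private} to a
subword $X$ if it occurs in $X$ and nowhere else in the list. We make three
observations.

\begin{enumerate}[label=(O\arabic*)]
\item\label{o:pad} A side on which no exit ends places no demand on its cop. So we
may insert short sides at any corner, or make a small hole away from the drawing
and give it any word, provided that no letter is used more than twice.

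\item\label{o:access} Any corner can be joined to some vertex of $R$ by an arc
which otherwise avoids $\partial T$ and the drawing. Indeed, head towards $R$
through the interior of $T$, and just before meeting an edge or exit, run beside
it to an end in $R$. By treating this arc as an exit, we can join a second corner
to $R$ so that the two arcs share at most their ends in $R$.

\item\label{o:shrink} Suppose we cut along such arcs together with a subgraph $Q$
of $G[R]$ which contains their ends in $R$ but not the robber. Let $R'$ be the
vertex set of his component of $G[R]-V(Q)$. Then $G[R']$ and its exits are drawn
in one component of the cut surface. Exits of $R'$ which were exits of $R$ are
unchanged and remain guarded. The other, \emph{new}, exits are the edges from $R'$
to $V(Q)$, and they now stop on the new boundary beside their ends in $Q$.
\end{enumerate}

\subsection{Cutting along a path}
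We call the following operation the \emph{cut} $X\mid Y$, and its first outcome a
\emph{split}. As the cops are interchangeable, we allow their names to be
permuted.

\begin{lemma}\label{l:cut}
Suppose that a position has a word $XY$, with $X$ and $Y$ non-empty, and a free
cop $z$. Then the cops can catch the robber or reach a position of no greater
genus in which the other words are unchanged and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $XY$ is replaced by the two words $Xz$ and $Yz$, and the genus is smaller.
\item $XY$ is replaced by $Xz$, and $Y$ had no private letter.
\item $XY$ is replaced by $Yz$, and $X$ had no private letter.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the two corners between $X$ and $Y$ to $R$ as in \ref{o:access}, and let
$P=w_0\dots w_\ell$ be a shortest path in $G[R]$ between the ends of these arcs
(possibly $\ell=0$). Apply Lemma~\ref{l:shadow} with
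$s(u)=\min\{\operatorname{dist}_{G[R]}(w_0,u),\ell\}$. Then $z$ comes to follow a
shadow which fixes every vertex of $P$. Unless the robber is caught he is not on
$P$, and $z$ guards all edges from his component of $G[R]-V(P)$ to $P$.

Cut along the arc formed by $P$ and the two joining arcs, label both banks $z$,
and keep the component containing the robber. If any of the other boundary circles
have been discarded, restore their words on new holes by \ref{o:pad}. By
Lemma~\ref{l:arc} and \ref{o:shrink} this is a position with a smaller set $R$,
and it is as required except perhaps for the statements about private letters.

Suppose that $XY$ has become $Yz$ although a letter $a$ was private to $X$. Then
$a$ is now free. Exchange the names of $a$ and $z$, and use \ref{o:pad} to extend
the single side now labelled $a$ to a copy of $X$. We have returned to the
original list of words, with $R$ smaller and the genus no greater, and we start
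again. Do likewise if $XY$ has become $Xz$ and $Y$ had a private letter. Since $R$
is finite, there are only finitely many repetitions.
\end{proof}

In particular, if both $X$ and $Y$ have private letters, then the cut ends in a
split or in capture. We call such a cut \emph{forced}.

\subsection{Removing a handle}
The second operation uses three free cops and releases one of them at the end.

\begin{lemma}\label{l:handle}
Suppose that a position has a word $W$, read from any chosen corner, and three
free cops $a,b,b'$. Then the cops can catch the robber or reach a position of
smaller genus in which, after possibly exchanging the names of $b$ and $b'$, the
word $W$ is replaced by $Wabab$ and the other words are unchanged.
\end{lemma}

\begin{proof}
The robber cannot leave $R$ safely. So if $G[R]$ is planar, the three free cops
walk there and catch him by Theorem~\ref{t:planar}. Otherwise, join the chosen
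corner to a vertex $v\in R$ by an arc $\alpha$ as in \ref{o:access}. Take a
breadth-first search tree of $G[R]$ rooted at $v$, and let $d(u)$ be the depth of
$u$, so that adjacent vertices differ in depth by at most one. For a chord $uu'$
put $\ell(uu')=d(u)+d(u')+1$. Choose interlacing chords $e,f$ with
$\ell(e)+\ell(f)$ as small as possible, and use the notation of
Section~\ref{s:top}.

\smallskip\noindent\emph{The shadows.}
Let $\ell=\ell(e)$, and let $w_0\dots w_\ell$ be the closed walk which leaves $v$
along $E_1$, traverses $e$, and returns along $E_2$. For $u\in R$ put
\[
s_1(u)=\min\{d(u),\lfloor\ell/2\rfloor\},\qquad
s_2(u)=\ell-s_1(u),\qquad \sigma_i(u)=w_{s_i(u)}.
\]
Lemma~\ref{l:shadow} applies to $s_1$ and $s_2$. Both ends of $e$ have depth at
most $\lfloor\ell/2\rfloor$, so $\sigma_i$ fixes every vertex on $E_i$.

Let $U$ be the set of vertices of $R$ not on $F_1\cup F_2$. For $u\in U\cap D_i$
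put $s(u)=s_i(u)$ and $\sigma(u)=\sigma_i(u)$. We claim that if $u\in U$, and an
edge $uu'$ of $G[R]$ lies in $D_j$ just before it reaches $u'$, then
\begin{equation}\label{e:lip}
|s(u)-s_j(u')|\leq 1 .
\end{equation}
This is clear if $u\in D_j$. Otherwise the edge passes between $D_1$ and $D_2$
without crossing $F_1\cup F_2$, so it is a chord interlacing $f$. The choice of
$e$ and $f$ gives $d(u)+d(u')+1\geq\ell$. The left side of \eqref{e:lip} equals
$\ell-s_1(u)-s_1(u')$, which is thus at most one if both depths are at most
$\lfloor\ell/2\rfloor$. If one depth is larger, then both are at least
$\lfloor\ell/2\rfloor$, and the left side is $\ell-2\lfloor\ell/2\rfloor\leq1$.
This proves the claim.

By \eqref{e:lip}, Lemma~\ref{l:shadow} applies to $s$ on $U$. By \eqref{e:half},
$\sigma$ fixes every vertex of $U$ on $E_1\cup E_2$. Exchanging the roles of $e$
and $f$, define in the same way shadows $\tau_1,\tau_2$ on $R$, and a shadow
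$\tau$ on the vertices of $R$ not on $E_1\cup E_2$.

\smallskip\noindent\emph{Moving the cops.}
First let $b$ and $b'$ come to follow $\tau_1$ and $\tau_2$. Since $\tau_i$ fixes
the vertices on $F_i$, this confines the robber to $U$. Next let $a$ come to
follow $\sigma$. Unless he is caught, the robber is now at a vertex $r$ on none of
the four spokes. As $\tau(r)\in\{\tau_1(r),\tau_2(r)\}$, one of $b,b'$ already
stands on $\tau(r)$. Call her $b$, let her follow $\tau$ from now on, and release
the other.

\smallskip\noindent\emph{The new position.}
Cut as in Lemma~\ref{l:torus}, and label the four pieces $a,b,a,b$. Both $\sigma$
and $\tau$ are defined on the set $R'$ of \ref{o:shrink}, and it remains to check
that the new exits are guarded. Suppose a new exit $uu'$ ends on a side labelled
$a$, where that side runs along $E_j$. Then $u'$ is on $E_j$, and by
Lemma~\ref{l:torus} the edge lies in $D_j$ just before it reaches $u'$. By
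\eqref{e:lip}, $\sigma(u)$ is equal or adjacent to $\sigma_j(u')=u'$, so $a$
guards this exit. The same argument with $e$ and $f$ exchanged applies to the
sides labelled $b$.
\end{proof}

\section{The bound for the cop number}\label{s:bound}

From now on we work only with words. The cops maintain the following
configuration, and never touch a word again once it has been left out of it.

\begin{defn}
For $m\geq0$, an \emph{$m$-chain} in a position consists of $2m+1$ of its words,
of the form
\[
x_{i+1}N_i\quad(0\leq i\leq m)\qquad\text{and}\qquad
a_ib_ia_ic_i\quad(1\leq i\leq m),
\]
where $N_0=a_0b_0a_0$ and $N_i=x_ic_ib_i$ for $i\geq1$. Letters with different
names are distinct, and $x_{m+1}$ occurs only once in the whole list.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ be a connected graph of genus $g$, and take $\lfloor(4g+10)/3\rfloor$
cops. By Theorem~\ref{t:planar} we may assume $g\geq1$. Suppose for a
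contradiction that the robber evades the strategy below.

Let $k$ be the current number of busy cops, and $t$ the number of splits and
handle removals so far. The first position will have genus $g$, so the current
genus is at most $g-t$, and $t\leq g$. Call $3k-4t$ the \emph{excess}. A split
lowers it by one, and a handle removal raises it by two. There are enough free
cops
\begin{itemize}
\item for a cut if the excess is at most $7$, since then $3(k+1)\leq4g+10$;
\item for a handle removal if the excess is $3$ and $t<g$, since then
$3(k+3)=4t+12\leq4g+10$.
\end{itemize}
Every operation below meets the relevant condition.

\smallskip\noindent\textbf{The opening.}
Start all cops on one vertex. Draw $G$ on a surface of genus $g$ with one small
hole, whose boundary is a single side labelled $c$. With $R=V(G)$ this is a
position of excess $3$. Remove a handle to obtain the word $cabab$. Meanwhile $c$,
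who has no exits to guard, copies the moves of $a$. She can therefore take over
the first side labelled $a$ and merge it with her own. This gives the word $cbab$,
with excess $5$. The forced cut $c\mid bab$ produces $cz$ and $babz$. The latter,
read as $a\,bzb$, is a $0$-chain, and the excess is $4$.

\smallskip\noindent\textbf{The repeated step.}
Suppose the position has an $m$-chain and excess $4$. Put $x=x_{m+1}$, and make
the cut $x\mid N_m$ with a free cop $z$. Since $x$ occurs only once,
Lemma~\ref{l:cut} leaves two cases.

\smallskip\noindent\emph{Case 1: $xN_m$ splits into $xz$ and $zN_m$.}
The excess is now $3$. If $t=g$, then no further split is possible. The cut
$x\mid z$, with a free cop $y$, must then give the word $xy$ and excess $6$, and
the forced cut $x\mid y$ catches the robber.

So $t<g$, and we remove a handle to turn $xz$ into $xzabab$. The cut
$aba\mid bxz$ is forced, because $a$ and $x$ are private to its two parts. Made
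with a free cop $c$, it gives the words $abac$ and $x\,zcb$. We now have excess
$4$ and an $(m+1)$-chain, with
\[
(x_{m+1},\,a_{m+1},\,b_{m+1},\,c_{m+1},\,x_{m+2})=(z,a,b,c,x).
\]

\smallskip\noindent\emph{Case 2: $xN_m$ is replaced by $xz$.}
Here $m\geq1$, because $a_0$ is private to $N_0$. Each of $x_m,b_m,c_m$ has lost
one of its two occurrences, so no cop has become free and the excess is $7$. Since
$x_m$ now occurs only once, the words $x_{i+1}N_i$ and $a_ib_ia_ic_i$ with $i<m$
form an $(m-1)$-chain. The letters $x,z,b_m,c_m$ also occur only once. Hence we
can make three forced cuts outside this chain:
\[
x\mid z,\qquad b_m\mid a_mc_ma_m,\qquad c_m\mid a_mya_m .
\]
Here $y$ is the cop used for the second cut, and the third cut is applied to the
resulting word $a_mc_ma_my$. The three splits bring the excess back to $4$.

\smallskip
In both cases we again have a chain and excess $4$, while $k$ has increased by
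four and $t$ by three. The step can therefore be repeated indefinitely, which
contradicts $t\leq g$.
\end{proof}

\end{document}
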